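\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}

\title{Picard-Fuchs equations of one-parameter families\\ of invertible polynomials in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
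For an invertible polynomial $g$ satisfying the Calabi-Yau condition, G\"ahrs determined the Picard-Fuchs equation of the family $g+s\prod x_i$ over $\C$. We determine it over every field over which the generic member is quasi-smooth. It always has at most two terms, but its order can be much smaller than over $\C$, even at primes of good reduction. An explicit rule in terms of the dual weights tells which linear factors disappear. We deduce this from a description of the whole ideal of Picard-Fuchs operators over any commutative ring in which the determinant of the exponent matrix is invertible. That description needs no Calabi-Yau condition and allows other deforming monomials and other forms.

\medskip\noindent
\textbf{Keywords:} Picard-Fuchs equation, invertible polynomials, Griffiths-Dwork method, positive characteristic, hypergeometric operators
\end{abstract}

\section*{Introduction}

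In this paper we study the Picard-Fuchs equation of the family
\[
f(x_1,\dots,x_n)=g(x_1,\dots,x_n)+s\,x_1\cdots x_n,
\]
where $g$ is an invertible polynomial whose weights $q_1,\dots,q_n$ add up to its degree $d$. This is the equation of smallest order in $\delta=s\frac{\partial}{\partial s}$ satisfied by the de Rham class of the holomorphic form. G\"ahrs \cite[Theorems 2.8 and 3.6]{G} proved that over $\C$ it is hypergeometric and depends only on the weights $\widehat q_1,\dots,\widehat q_n$ and the degree $\widehat d$ of the transposed polynomial. One obtains it from a GKZ operator by cancelling all common factors of its two terms. The same operator occurs in the work of Corti and Golyshev \cite{CG}.

This result has been extended in characteristic $0$. Adolphson and Sperber \cite{AS} deform a generalized Delsarte polynomial by a monomial in the interior of its Newton simplex, and find hypergeometric equations for a monomial basis of the associated differential module. Negishi \cite{N1,N2} describes the Gauss-Manin connection for deformations of Fermat hypersurfaces. Quartic pencils are worked out in \cite{DKSSVW,DD}.

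The Gauss-Manin connection exists in every characteristic \cite{KO}, and so does the Picard-Fuchs equation. It cannot always be the reduction of the complex equation: for a smooth projective family of dimension $n-2$ in characteristic $p$, Katz's nilpotence theorem \cite{K2} bounds its order by $(n-1)p$. The solutions of a given hypergeometric operator modulo $p$ have been studied in \cite{K3,CFV}, and Dwork modules over rings in \cite{SS,BV}. We know of no earlier determination of the minimal operator for the families above in all characteristics.

Our answer is the following (Theorem \ref{field}). Let $K$ be any field over which the generic member of the family is quasi-smooth. If $\widehat d=0$ in $K$, the Picard-Fuchs operator is $\delta$. Otherwise put $w_i=\widehat q_i/\widehat d$ and
\begin{equation*}
R_k(z)=\frac{\prod_{i=1}^n\prod_{l=1}^{\lfloor kw_i\rfloor}(l-w_iz)}{(z-1)(z-2)\cdots(z-k)}\in K(z),\qquad 0\le k\le \widehat d.\tag{$*$}
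\end{equation*}
Let $Q$ be the monic least common denominator of all the $R_k$. Then the Picard-Fuchs operator is
\[
Q(\delta)-(QR_{\widehat d})(\delta)\,s^{\widehat d}.
\]
For $K=\C$ this is the theorem of G\"ahrs. In characteristic $p$ further factors of the two terms become equal, but only some of them may be cancelled, and the order of the exponents on the real line decides which (Corollary \ref{pairs}). For the K3 family of degree $13$ attached to the singularity $S_{12}$, the order is $12$ over $\C$, $11$ in characteristic $47$, and $5$ in characteristic $7$.

To treat all characteristics at once, we take de Rham cohomology on the punctured cone over the hypersurface, which is a smooth scheme. If $d\neq0$ in $K$, we show that this gives the same equation as the hypersurface itself. If $d=0$ in $K$, our statement is about the cone.

The formula comes from a more general result (Theorem \ref{main}). There $g$ is any sum of loops and chains with exponents at least $2$, and the deforming monomial is any monomial in the interior of the cone spanned by the exponents of $g$. The coefficients lie in any commutative ring in which a certain divisor $\Delta$ of the determinant of the exponent matrix is invertible, for instance $\Z/p^m$ with $p\nmid\Delta$. We find all operators annihilating each member of a set of forms which generates the cohomology up to horizontal classes.

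The proof uses two known ideas. One is to follow a closed path of monomials through the Griffiths-Dwork relations. This is the Jacobi path of \cite[Proposition 2.3]{G}, and as in \cite{AS} we index its vertices by the lattice points of a parallelepiped. The other is that the Mellin transform of a period is a product of Gamma functions, see for example \cite{T}. The new point is that the path presents a direct summand of the cohomology over $\Z[1/\Delta]$. The presentation therefore survives every change of coefficients.

\subsubsection*{Structure of the paper}
Section \ref{one} fixes notation, states the Griffiths-Dwork relations over a ring and compares them with de Rham cohomology. Section \ref{two} proves the splitting of the cohomology. In Section \ref{three} we derive the Picard-Fuchs equation, first over a ring and then for the Calabi-Yau families over a field. We finish with a detailed example and with families from Arnold's strange duality.

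\section{Background on invertible polynomials and the Griffiths-Dwork relations}\label{one}

\subsection{Invertible polynomials}

By Kreuzer and Skarke \cite{KS}, an invertible polynomial is a sum, in disjoint sets of variables, of loops $x_1^{k_1}x_2+\dots+x_m^{k_m}x_1$ with $m\ge2$ and chains $x_1^{k_1}x_2+\dots+x_{m-1}^{k_{m-1}}x_m+x_m^{k_m}$ with $m\ge1$. We take this as the definition over any ring, and we assume $k_i\ge2$ for all $i$. This assumption is automatic if $n\ge3$ and $\sum q_i=d$.

\begin{notation}
We write $g=\sum_{i=1}^n x^{e_i}$, where $x^{e_i}$ is $x_i^{k_i}x_j$ or $x_i^{k_i}$. In the first case $i$ is the \emph{predecessor} of $j$, written $i=j^-$. Terms involving a predecessor that does not exist are omitted. The matrix with rows $e_i$ is $E$, and the weights $q_i$ are coprime.

For $u\in\Z^n$ we define rational numbers $\gamma_i(u)$ by $u=\sum\gamma_i(u)e_i$, that is,
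\begin{equation}\label{coord}
u_j=k_j\gamma_j(u)+\gamma_{j^-}(u).
\end{equation}
We put $\deg u=\sum q_ju_j=d\sum\gamma_i(u)$ and $\one=(1,\dots,1)$. We write $u>0$ if all $u_j>0$. By \eqref{coord} this holds whenever all $\gamma_i(u)>0$.
\end{notation}

The dual weights are given by $\gamma_i(\one)=\widehat q_i/\widehat d$, where $\widehat d$ is the least common denominator. These numbers lie in $(0,\frac12]$. Indeed, $t\mapsto(1-t)/k_j$ maps $[0,\frac12]$ into $(0,\frac12]$. In a chain one starts from $t=0$, and in a loop from a fixed point of the composite map. The Calabi-Yau condition $\sum q_i=d$ is equivalent to $\sum\widehat q_i=\widehat d$.

\begin{notation}\label{setup}
We fix $a\in\Z^n$ such that $w_i:=\gamma_i(a)>0$ for all $i$, and consider
\[
f=g+sx^a.
\]
We denote by $N$ the least common denominator of the $w_i$. We also fix a lattice $M\subseteq\Z^n$ containing $e_1,\dots,e_n$, $a$ and $\one$, and put
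\[
\Delta=\Big[M:\sum\Z e_i\Big],\qquad \Lambda_0=\Z[1/\Delta].
\]
Then $\gamma_i(u)\in\Lambda_0$ for all $u\in M$. In particular, if $j$ has no predecessor, then $1/k_j=\gamma_j(\one)$ lies in $\Lambda_0$.
\end{notation}

\subsection{The Griffiths-Dwork relations over a ring}

For a commutative ring $\Lambda$ let $\D=\Lambda[s^{\pm1}]\langle\delta\rangle$, with $\delta s=s(\delta+1)$. Thus $\D=\bigoplus_{l\in\Z}s^l\Lambda[\delta]$.

\begin{defi}\label{defH}
Let $H_\Lambda$ be the $\Lambda[s^{\pm1}]$-module generated by symbols $[u]$, for $u\in M$ with $u>0$, subject to the relations
\begin{equation}\label{rel}
\xi(u)[u]+\sum_{i=1}^n\xi(e_i)[u+e_i]+\xi(a)\,s[u+a]=0
\end{equation}
for $u\in M$ in the following two cases:
\begin{itemize}
\item[(a)] $u>0$ and $\xi\in\Hom(M,\Z)$;
\item[(b)] $u_j=0$, the other coordinates of $u$ are positive, and $\xi$ is the $j$th coordinate.
\end{itemize}
Terms with coefficient $0$ are omitted. We make $H_\Lambda$ a $\D$-module by $\delta(s^l[u])=ls^l[u]+s^{l+1}[u+a]$.
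\end{defi}

The action is well defined, because $\delta$ sends the relation at $u$ to $s$ times the relation at $u+a$. Clearly $H_\Lambda=H_\Z\otimes\Lambda$.

\begin{defi}
The \emph{Picard-Fuchs ideal} of $h\in H_\Lambda$ is its annihilator in $\D$. If $\Lambda=K$ is a field, the \emph{Picard-Fuchs operator} of $h$ is a nonzero operator of smallest order in $K(s)\langle\delta\rangle$ annihilating $h$ in $K(s)\otimes H_K$. It is unique up to a factor in $K(s)^\times$.
\end{defi}

\begin{ex}\label{cases}
Two choices of $M$ matter.
\begin{itemize}
\item[(i)] Let $M=\Z^n$, so $\Delta=\det E$. Then $H_\Lambda$ is the top cohomology of polynomial forms with differential $\dd+\dd f\wedge$, and $[u]$ is the class of $x^{u-\one}\dd x$, where $\dd x=\dd x_1\wedge\dots\wedge\dd x_n$. Over $\C$ its periods are the integrals $\int x^{u-\one}e^f\dd x$.
\item[(ii)] The \emph{Calabi-Yau case} is $n\ge3$, $\sum q_i=d$, $a=\one$ and $M=\{u: d\mid\deg u\}$. Here $N=\widehat d$ and $\Delta=\det E/d$. The group $\Hom(M,\Z)$ is generated by the coordinates and by $\deg/d$. We put $\omega=s[\one]$.
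\end{itemize}
\end{ex}

In the Calabi-Yau case over a field $K$, let $U=\{f=0\}\setminus\{0\}\subset\mathbb A^n_{K(s)}$. The generic member of the family is \emph{quasi-smooth} if $U$ is smooth. Let $\iota$ be contraction with the Euler field $\mathcal E=\sum q_jx_j\partial/\partial x_j$. The next statement is the comparison of Dwork and Katz \cite{K1,DMSS}. We include a proof to make clear that it holds in every characteristic.

\begin{prop}\label{compare}
In the Calabi-Yau case, suppose that $U$ is smooth. There is an injective map $K(s)\otimes H_K\to H^{n-1}_{dR}(U/K(s))$ which is compatible with the Gauss-Manin connection and sends $\omega$ to $s\,\dd x/\dd f$. If $d\neq0$ in $K$, its composite with $\iota$, which has values in $H^{n-2}_{dR}(U/K(s))$, is also injective.
\end{prop}

\begin{proof}
On $\mathbb A^n_{K(s)}$ let $\mathcal F=\OO[y]/(\partial_y+f)\OO[y]$. Let $\mathcal C=\Omega^\bullet\otimes\mathcal F$, with differential $\nabla=\dd+y\,\dd f\wedge$, where $\dd$ acts on $x$ only. The operator $\partial_y+f$ is injective, commutes with $\nabla$ and preserves the degree in $y$. So this degree gives a filtration $\mathcal F_0\subset\mathcal F_1\subset\cdots$ with quotients $\OO/f$.

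Filter $\mathcal C$ by the subcomplexes $(\Omega^k\otimes\mathcal F_{k+r})_k$. The $r$th graded piece is the part in degrees $\ge-r$ of the complex $(\Omega^\bullet/f,\dd f\wedge)$. Away from the origin the latter is exact, and its cycles of degree $k$ are $\dd f\wedge\Omega_U^{k-1}$. Hence $\eta\mapsto\dd f\wedge\eta$ is a quasi-isomorphism $\Omega^\bullet_U[-1]\to\mathcal C$ away from the origin. This map is also defined on forms involving $\dd s$. It therefore carries the Gauss-Manin connection, which is the connecting map for the filtration by $\dd s$ \cite{KO}, to $\partial_s+yx^\one$.

Give $x_j$ and $\dd x_j$ the weight $q_j$, and $y^r$ the weight $-(r+1)d$. For $\deg u=ld$ identify $[u]$ with $y^{l-1}x^{u-\one}\dd x$. In weight $0$, the image of $\nabla$ gives \eqref{rel} for the coordinates, and the image of $\partial_y+f$ gives \eqref{rel} for $\xi=\deg/d$. So $K(s)\otimes H_K$ is the part of weight $0$ of $H^n(\mathbb A^n,\mathcal C)$.

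The local cohomology of $\OO/f$ at the origin is concentrated in degree $n-1$ and has weights at most $d-\sum q_j$. Hence the local cohomology of $\mathcal C^k$ has negative weights for $k<n$. In weight $0$, the cohomology of $\mathcal C$ with support at the origin therefore vanishes outside degree $2n-1$, and removing the origin is injective on $H^{n-1}$ and $H^n$. This proves the first claim.

For $h\in\Omega^\bullet[y]$ of weight $0$, Cartan's formula gives $(\nabla\iota+\iota\nabla)h=d\cdot(\partial_y+f)(yh)$. Thus $\iota$ acts on the cohomology of $\mathcal C$ in weight $0$, and up to sign this agrees with its action on $U$. Suppose that $h$ is an $n$-form and that $\iota h=\nabla\epsilon+(\partial_y+f)\epsilon'$, with $\epsilon'$ of weight $-d$. Applying $\nabla$ gives $d\cdot yh=\nabla\epsilon'$. An $(n-1)$-form of weight $-d$ is divisible by $y$. So $h$ is exact if $d\neq0$ in $K$.
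\end{proof}

\begin{rem}
The forms on the hypersurface $X=\{f=0\}\subset\mathbb P(q_1,\dots,q_n)$ are the forms of weight $0$ on $U$ killed by $\iota$. The map $\iota$ therefore factors through $H^{n-2}_{dR}(X)$. If $d\ne0$ in $K$, it follows that $\omega$ has the same Picard-Fuchs operator as the holomorphic form $\iota(s\,\dd x/\dd f)$ on $X$. Up to sign, this is the form used in \cite{G}.
\end{rem}

\section{Calculations along a path of monomials}\label{two}

In this section we use Notation \ref{setup}, take $\Lambda=\Lambda_0$ and write $H=H_{\Lambda_0}$.

\subsection{Combinatorial ideas for the presentation}

\begin{defi}
Let $B=\{u\in M: 0<\gamma_i(u)\le1\text{ for all }i\}$. This is a system of representatives for $M/\sum\Z e_i$. We call $u\in B$ \emph{interior} if all $\gamma_i(u)<1$. Let $\sigma u\in B$ be the representative of $u+a$. All cycles of the permutation $\sigma$ have length $N$. For $u\in B$ put
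\[
F_u(z)=\prod_{i=1}^n\ \prod_{1\le l<\gamma_i(u)+w_i}\big(l-\gamma_i(u)-w_iz\big)\in\Lambda_0[z],
\]
where $l$ runs over integers. If $\gamma_i(u)=1$, the factor with $l=1$ is $-w_iz$. So we can define polynomials
\[
(P_u,G_u)=\begin{cases}(z,\ F_u)&\text{if $u$ is interior,}\\ (1,\ F_u/z)&\text{otherwise.}\end{cases}
\]
Let $Z$ be the $\D$-module with generators $b_u$, for $u\in B$, and relations
\begin{equation}\label{pres}
P_u(\delta)\,b_u=G_u(\delta)\,s\,b_{\sigma u}.
\end{equation}
\end{defi}

We call $h\in H$ \emph{horizontal} if $\delta h=0$. The $\Lambda_0[s^{\pm1}]$-span $T$ of the horizontal elements is a $\D$-submodule of $H$. We can now state the main result of this section.

\begin{thm}\label{split}
The assignment $b_u\mapsto[u]$ defines an injective $\D$-linear map $Z\to H$, and $H=Z\oplus T$.
\end{thm}

We begin with two formulas. Taking $\xi=\Delta\gamma_i$ in \eqref{rel} gives
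\begin{equation}\label{step}
[u+e_i]=-\big(\gamma_i(u)+w_i\delta\big)[u]\qquad\text{for }u>0.
\end{equation}
Let $v\in M$, and let $m_i$ be integers with $0\le m_i<\gamma_i(v)+w_i$. Then $v+a-\sum m_ie_i>0$. Repeated use of \eqref{step} and of $s\delta=(\delta-1)s$ gives
\begin{equation}\label{reduce}
s[v+a]=\prod_{i=1}^n\prod_{l=1}^{m_i}\big(l-\gamma_i(v)-w_i\delta\big)\;s\Big[v+a-\sum m_ie_i\Big].
\end{equation}

\begin{lemma}\label{holds}
The classes $[u]$, $u\in B$, satisfy the relations \eqref{pres}.
\end{lemma}

\begin{proof}
Formula \eqref{reduce} with $v=u$ and all $m_i$ maximal reads $\delta[u]=F_u(\delta)s[\sigma u]$. This settles the interior case.

Suppose that $\gamma_i(u)=1$, and put $v=u-e_i$. By \eqref{coord} we have $v_j>0$ for $j\neq i$. We claim that
\[
[u]=-w_i\,s[v+a].
\]
If $i$ has a predecessor, then $v_i=\gamma_{i^-}(u)>0$, and the claim is \eqref{step} for $v$. Otherwise $v_i=0$, and case (b) of \eqref{rel} gives $k_i[u]+a_is[v+a]=0$. Here $a_i=k_iw_i$ and $k_i$ is a unit, so the claim holds again.

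Now apply \eqref{reduce} to $v$ with all $m_j$ maximal. The product which appears is $F_u$ with one factor $-w_iz$ removed. Hence $[u]=G_u(\delta)s[\sigma u]$.
\end{proof}

Thus the map $Z\to H$ is well defined. Let $Z'$ be its image. The next lemma deals with the monomials that are not in the interior of the cone spanned by the $e_i$. It relies on the shape of loops and chains.

\begin{lemma}\label{span}
We have $H=Z'+T$.
\end{lemma}

\begin{proof}
Let $u\in M$ with $u>0$. We show that $[u]\in Z'+T$.

\emph{Case 1: all $\gamma_i(u)>0$.} Then \eqref{step} shows that $[u]\in Z'$.

\emph{Case 2: all $\gamma_i(u)\ge0$, and $\gamma_j(u)=0$ for some $j$.} By \eqref{coord}, $j$ has a predecessor $i$, and $\gamma_i(u)=u_j$ is a positive integer. Use \eqref{reduce} with $v=u$, $m_i=u_j$ and the other $m$'s equal to $0$. The monomial on the right falls under Case 1, and the factor with $l=m_i$ is $-w_i\delta$. So $\delta[u]=\delta h$ for some $h\in Z'$. Then $[u]-h$ is horizontal.

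\emph{Case 3: some $\gamma_j(u)<0$.} Put $\mu(u)=\sum_i\max(0,-\gamma_i(u))\in\frac1\Delta\Z_{\ge0}$. We use induction on $\mu(u)$, and for fixed $\mu(u)$ on $\sum u_j$. The first two cases cover $\mu(u)=0$.

Choose $j$ such that $\gamma_j(u)=-b<0$ is minimal. By \eqref{coord}, $j$ has a predecessor $i$, and
\[
\gamma_i(u)=u_j+k_jb\ge1+2b,\qquad u_i\ge k_i(1+2b)-b>k_i.
\]
So $v=u-e_i$ has $v_j\ge0$, its other coordinates are positive, and $\mu(v)=\mu(u)$. Relation \eqref{rel} at $v$ for the $j$th coordinate reads
\[
[u]=-v_j[v]-k_j[v+e_j]-a_j\,s[v+a].
\]
The first term is absent if $v_j=0$, and otherwise $v$ has a smaller coordinate sum than $u$. The other two terms have a smaller value of $\mu$, because all $w_i$ are positive. The induction hypothesis applies to all three.
\end{proof}

\subsection{Proof of the splitting}

It remains to show that $H$ imposes no further relations on $Z$, and that $Z'\cap T=0$. Since $\Lambda_0\subset\C$, we can test this with Gamma functions.

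Fix $u\in B$. For $l\in\Z$ and $v\in M$ put
\begin{equation}\label{mellin}
\Phi_u(s^l[v])=(-1)^{\sum\nu_i}\,\frac{\prod_i\Gamma\big(\gamma_i(u)+\nu_i+w_iz\big)}{\Gamma(z+1-l)}
\end{equation}
if $v=u+la+\sum\nu_ie_i$ with integers $\nu_i$. Put $\Phi_u(s^l[v])=0$ if $v$ is not of this form.

\begin{lemma}\label{phi}
This defines a $\Lambda_0$-linear map $\Phi_u$ from $H$ to the meromorphic functions of $z$. It satisfies $\Phi_u(\delta h)=z\Phi_u(h)$ and vanishes on $T$.
\end{lemma}

\begin{proof}
Passing from $s^l[v]$ to $s^l[v+e_i]$ multiplies \eqref{mellin} by $-(\gamma_i(u)+\nu_i+w_iz)$. Passing to $s^{l+1}[v+a]$ multiplies it by $z-l$. So $s^l$ times the relation \eqref{rel} at $v$ is sent to $\Phi_u(s^l[v])$ times
\[
\xi(v)-\sum_i\xi(e_i)\big(\gamma_i(u)+\nu_i+w_iz\big)+\xi(a)(z-l)=\xi\Big(v-u-\sum\nu_ie_i-la\Big)=0.
\]
If $v$ is not of the required form, all terms are sent to $0$. Hence $\Phi_u$ is well defined, and $\delta$ acts as $l+(z-l)=z$. If $h$ is horizontal, then $(\delta-l)s^lh=0$, so $\Phi_u(s^lh)=0$.
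\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
By Lemmas \ref{holds}, \ref{span} and \ref{phi}, it is enough to show that an element of $Z$ whose image is killed by all the $\Phi_u$ is zero.

For $u\in B$ let $Z_u$ be the $\Lambda_0[\delta]$-span of the elements $c_k=s^kb_{\sigma^ku}$, $k\in\Z$. Then $Z=\sum_uZ_u$, and $\Phi_u$ vanishes on $Z_{u'}$ for $u'\ne u$. So we have to show that $\Phi_u$ is injective on $Z_u$.

Put $P_k(z)=P_{\sigma^ku}(z-k)$ and $G_k(z)=G_{\sigma^ku}(z-k)$. Multiplying \eqref{pres} by $s^k$ gives
\begin{equation}\label{path}
P_k(\delta)\,c_k=G_k(\delta)\,c_{k+1}.
\end{equation}
Here $P_k=z-k$ if $\sigma^ku$ is interior, and $P_k=1$ otherwise. We divide with remainder by the $P_k$, in increasing order of $k$. In this way any element of $Z_u$ can be written, for some $m$, as a finite sum
\[
\zeta=\sum_{k<m,\ \sigma^ku\text{ interior}}\lambda_kc_k+Y(\delta)c_m,\qquad\lambda_k\in\Lambda_0,\quad Y\in\Lambda_0[z].
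\]

If $\sigma^ku$ is interior, no $\gamma_i(u)+kw_i$ is an integer, so the numerator of \eqref{mellin} is finite and nonzero at $z=k$. Consequently $\Phi_u(c_k)$ is finite and nonzero at $z=k$, whereas $\Phi_u(c_l)$ vanishes there for $l>k$.

Suppose that $\Phi_u(\zeta)=0$. If some $\lambda_k$ were nonzero, evaluation at the smallest such $k$ would give a contradiction. So all $\lambda_k=0$. Then $Y(z)\Phi_u(c_m)=0$, which forces $Y=0$.
\end{proof}

\section{The Picard-Fuchs equation and consequences}\label{three}

\subsection{The Picard-Fuchs equation over a ring}

We keep Notation \ref{setup}. For $u\in B$ and $0\le k\le N$ put
\[
A_k(z)=\prod_{i=1}^n\ \prod_{1\le l<\gamma_i(u)+kw_i}\big(l-\gamma_i(u)-w_iz\big),\qquad z^{\underline k}=z(z-1)\cdots(z-k+1).
\]
Let $V$ be the set of $k\in\{0,\dots,N-1\}$ for which no $\gamma_i(u)+kw_i$ is an integer.

\begin{thm}\label{main}
Let $\Lambda$ be a commutative ring in which $\Delta$ is invertible, and let $u\in B$. Consider the ideal
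\[
\mathfrak q=\big\{Y\in\Lambda[z]:\ z^{\underline{k+1}}\text{ divides }YA_k\text{ for all }k\in V\big\}.
\]
For $Y\in\mathfrak q$ the quotient $Y^*=YA_N/z^{\underline N}$ is a polynomial. The Picard-Fuchs ideal of $[u]\in H_\Lambda$ is spanned over $\Lambda[s^{\pm1}]$ by the operators
\[
L_Y=Y(\delta)-Y^*(\delta)\,s^N,\qquad Y\in\mathfrak q.
\]
If $\Lambda$ is a field and $Q$ generates $\mathfrak q$, then this ideal is $\D L_Q$, and $L_Q$ is the Picard-Fuchs operator of $[u]$.
\end{thm}

\begin{proof}
By Theorem \ref{split}, $Z\otimes\Lambda$ is a direct summand of $H_\Lambda$. It has the presentation \eqref{pres} over $\Lambda$, and only the cycle of $\sigma$ through $u$ matters. So we work with the generators $c_0,\dots,c_{N-1}$ and the relations \eqref{path} for $0\le k<N$, where $c_N=s^Nc_0$. Note that $P_k=z-k$ for $k\in V$ and $P_k=1$ for $k\notin V$.

The definitions give $A_{k+1}(z)=A_k(z)F_{\sigma^ku}(z-k)$. Monic polynomials are not zero divisors in $\Lambda[z]$, and after inverting them we get
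\begin{equation}\label{partial}
\frac{G_0\cdots G_{k-1}}{P_0\cdots P_{k-1}}=\frac{A_k}{z^{\underline k}}.
\end{equation}

An operator $L\in\D$ annihilates $c_0$ if and only if $Lc_0=\sum_kW_k\big(P_k(\delta)c_k-G_k(\delta)c_{k+1}\big)$ in the free module on $c_0,\dots,c_{N-1}$, for some $W_k\in\D$. Comparing coefficients, this means
\[
W_kP_k(\delta)=W_{k-1}G_{k-1}(\delta)\quad(0<k<N),\qquad L=W_0P_0(\delta)-W_{N-1}G_{N-1}(\delta)s^N.
\]
The first group of equations respects the decomposition $\D=\bigoplus s^l\Lambda[\delta]$. So its solutions are spanned over $\Lambda[s^{\pm1}]$ by those in which all $W_k$ are polynomials in $\delta$.

For such a solution put $Y=W_0P_0$. By \eqref{partial} the equations are equivalent to
\[
W_k=\frac{YA_k}{z^{\underline k}\,P_k}\qquad(0\le k<N).
\]
We must decide for which $Y$ all these fractions are polynomials. For $k\in V$ this is the condition in the definition of $\mathfrak q$. For $k\notin V$ there is no new condition, since then $W_k=W_{k-1}G_{k-1}$, or $W_0=Y$ if $k=0$. Finally $W_{N-1}G_{N-1}=Y^*$, so $Y^*$ is a polynomial and $L=L_Y$.

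Over a field we have $Q\neq0$, since $z^{\underline N}\in\mathfrak q$. Moreover $L_{YQ}=Y(\delta)L_Q$, so the ideal is $\D L_Q$. An operator with rational coefficients which annihilates $[u]$ over $\Lambda(s)$ lies in this ideal after multiplication on the left by a nonzero polynomial in $s$. Hence $L_Q$ has the smallest order.
\end{proof}

\begin{rem}
In characteristic $0$, for $0\le k'\le k$ with $k\in V$, we have $A_k(k')=0$ exactly when $k'\notin V$. Hence $Q=\prod_{k\in V}(z-k)$. For $\sum w_i=1$ this is the cancellation found in \cite{G,AS}. The theorem also applies if $\sum w_i\neq1$. For instance $f=x^3+sx$ and $u=1$ give the Airy operator $\delta(\delta-1)+s^3/3$.
\end{rem}

\subsection{The Calabi-Yau families in every characteristic}

From now on we are in the Calabi-Yau case of Example \ref{cases}, so $w_i=\widehat q_i/\widehat d$. The functions $R_k$ are those of formula $(*)$ in the introduction. The denominator of the zero function is $1$.

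\begin{thm}\label{field}
Let $K$ be any field over which the generic member of $f=g+s\prod x_i$ is quasi-smooth.
\begin{itemize}
\item[(i)] If $\widehat d\neq0$ in $K$, let $Q$ be the monic least common denominator of $R_0,\dots,R_{\widehat d}\in K(z)$. Then the Picard-Fuchs operator of $\omega$ is
\[
Q(\delta)-(QR_{\widehat d})(\delta)\,s^{\widehat d}.
\]
\item[(ii)] If $\widehat d=0$ in $K$, the Picard-Fuchs operator of $\omega$ is $\delta$.
\end{itemize}
\end{thm}

Theorem \ref{main} leaves out the primes dividing $\Delta$. The following lemma takes care of them.

\begin{lemma}\label{bad}
If $\Delta\neq0$ in $K$, then $U$ is smooth. If $U$ is smooth and $p=\operatorname{char}K$ divides $\Delta$, then there is $\xi\in\Hom(M,\Z)$ with $p\mid\xi(e_i)$ for all $i$ and $p\nmid\xi(\one)$.
\end{lemma}

\begin{proof}
At a singular point of $\{g=0\}$ we have $\sum\xi(e_i)x^{e_i}=0$ for all $\xi\in\Hom(M,\Z)$. If $\Delta\ne0$ in $K$, all monomials of $g$ therefore vanish there. If $x_i\neq0$, then $i=j^-$ for some $j$ with $x_j=0$, and $\partial g/\partial x_j=x_i^{k_i}\neq0$, a contradiction. So the member $s=0$ is quasi-smooth. Since weighted projective space is proper, so is the generic member.

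Now let $p\mid\Delta$ and suppose first that $n=3$. In the plane $\deg u=d$, the triangle with vertices $e_1,e_2,e_3$ has $\one$ as its only interior lattice point. The triangle spanned by $\one$ and a primitive segment of an edge contains no further lattice point. So each edge has lattice distance $1$ from $\one$. This means that $\xi_i=\gamma_i/w_i$ is integral on the lattice points of the plane, hence on $M$. Then $M/\sum\Z e_i$ embeds into $\prod_i\Z/\xi_i(e_i)$. So $p\mid\xi_i(e_i)$ for some $i$, and we take $\xi=\xi_i$.

Suppose that $n\ge4$. As $p\mid\Delta$, there is a $\xi\not\equiv0\pmod p$ with $p\mid\xi(e_i)$ for all $i$. Assume that also $p\mid\xi(\one)$. Write $\xi(u)=\sum\xi_ju_j-\lambda\deg u/d$ with integers $\xi_j,\lambda$. The vector field $\theta=\sum\xi_jx_j\partial/\partial x_j$ then satisfies $\theta f=\lambda f$, so it is tangent to $U$. Contracting $\dd x/\dd f$ with $\theta$ and $\mathcal E$ gives an $(n-3)$-form $\eta$ of weight $0$ on $U$.

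Multiplication by $\dd f$ gives an exact sequence
\[
0\to\OO_U\to\Omega^1_{\mathbb A^n}|_U\to\dots\to\Omega^{n-3}_{\mathbb A^n}|_U\to\Omega_U^{n-3}\to0.
\]
The cone has depth $n-1$ at the origin. So $H^0(U,\OO_U)=K(s)[x]/(f)$ and $H^i(U,\OO_U)=0$ for $1\le i\le n-3$. It follows that $\eta$ is the restriction of a polynomial $(n-3)$-form. Such forms have positive weights, so $\eta=0$.

Therefore $\theta\wedge\mathcal E=0$ on $U$, that is, $f$ divides $(\xi_iq_j-\xi_jq_i)x_ix_j$ for all $i\neq j$. Since $q_i+q_j<d$, these coefficients vanish in $K$. Thus $\xi_j\equiv cq_j$ for some $c$ and all $j$. Then $\lambda\equiv cd$ and $\xi\equiv0\pmod p$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
The order of $\one$ in $M/\sum\Z e_i$ is $\widehat d$, so $\widehat d\mid\Delta$. Conversely, if $p\mid\Delta$, the functional of Lemma \ref{bad} satisfies $\widehat d\,\xi(\one)=\sum\widehat q_i\xi(e_i)\equiv0\pmod p$, so $p\mid\widehat d$. Hence $\widehat d$ vanishes in $K$ if and only if $\Delta$ does.

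(i) We apply Theorem \ref{main} to $u=a=\one$. Passing from $[\one]$ to $\omega=s[\one]$ replaces $z$ by $z-1$. We have $k-1\in V$ if and only if no $kw_i$ is an integer, and in that case $A_{k-1}/z^{\underline k}$ becomes $R_k$. Likewise $A_N/z^{\underline N}$ becomes $R_{\widehat d}$. If $k\geq1$ and some $kw_i$ is an integer, then $R_k$ is a polynomial multiple of $R_{k-1}$, because the new factor $kw_i-w_iz$ cancels $z-k$. So these $R_k$ do not change the common denominator. This proves (i).

(ii) Relation \eqref{rel} at $u=\one$, with $\xi$ as in Lemma \ref{bad}, gives $(1+\delta)[\one]=0$. This says that $\delta\omega=0$. It remains to see that $\omega\neq0$ in $K(s)\otimes H_K$. For $\deg u=ld$, expand $(-1)^{l-1}(l-1)!\,x^u/f^l$ in powers of $1/s$, and let $\Psi[u]\in K((1/s))$ be its constant term with respect to $x$. Then $\Psi$ respects \eqref{rel} for the $j$th coordinate, because $x_j\partial/\partial x_j$ produces no constant term. It respects \eqref{rel} for $\deg/d$, because $f/f^{l+1}=1/f^l$. Finally $\Psi(\omega)=1+O(1/s)\neq0$.
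\end{proof}

If $p\nmid\widehat d$ and $p\mid\widehat q_i$, the factor $p-w_iz$ of $R_{\widehat d}$ vanishes in $K$. The Picard-Fuchs operator is then $Q(\delta)$ and has constant coefficients. For the remaining primes we can say exactly which factors cancel.

\begin{notation}
Let $\beta$ run through the integers $k\in\{1,\dots,\widehat d\}$ for which no $kw_i$ is an integer. Let $\alpha$ run through the list of the numbers $l\widehat d/\widehat q_i$, with $1\le i\le n$ and $1\le l\le\widehat q_i$, after one copy of each integer occurring in it has been deleted. Since $\sum\widehat q_i=\widehat d$, both lists have the same length $r_0$. Put $c=\prod_i(-w_i)^{\widehat q_i}$.
\end{notation}

\begin{kor}\label{pairs}
Suppose that $\Delta\prod\widehat q_i\neq0$ in $K$. Choose as many disjoint pairs $(\alpha,\beta)$ as possible such that
\[
\alpha<\beta\ \text{ in }\mathbb Q\qquad\text{and}\qquad\alpha=\beta\ \text{ in }K.
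\]
Then the Picard-Fuchs operator of $\omega$ is
\[
\prod_{\beta\text{ unpaired}}(\delta-\beta)\;-\;c\,s^{\widehat d}\prod_{\alpha\text{ unpaired}}(\delta+\widehat d-\alpha).
\]
Its order lies between $n-1$ and $r_0$. In characteristic $p$ the order equals $r_0$ if $p>(\widehat d-1)\max_i\widehat q_i-\widehat d$.
\end{kor}

\begin{proof}
Up to a nonzero constant, which is $c$ for $k=\widehat d$, we have
\[
R_k=\prod_{\alpha\le k}(z-\alpha)\Big/\prod_{\beta\le k}(z-\beta).
\]
Fix $\rho\in K$ and consider only those $\alpha$ and $\beta$ which are equal to $\rho$ in $K$. The multiplicity of $\rho$ as a root of $Q$ is
\[
\max_{0\le k\le\widehat d}\big(\#\{\beta\le k\}-\#\{\alpha\le k\}\big).
\]
Every pairing leaves at least this many $\beta$ unpaired. Now go through the $\beta$ in increasing order and pair each with an unused smaller $\alpha$ whenever there is one. No $\alpha$ equals a $\beta$ in $\mathbb Q$, so a $\beta$ stays unpaired exactly when the difference above reaches a new maximum. The bound is therefore attained. Thus $Q$ is the product of $z-\beta$ over the unpaired $\beta$, and $QR_{\widehat d}$ is $c$ times the product of $z-\alpha$ over the unpaired $\alpha$. Moving $s^{\widehat d}$ to the left gives the formula.

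The list of the $\alpha$ contains $n-1$ copies of $\widehat d$, and these are never paired. If $(l\widehat d/\widehat q_i,\beta)$ is a pair, then $p$ divides the positive integer $\beta\widehat q_i-l\widehat d\le(\widehat d-1)\widehat q_i-\widehat d$.
\end{proof}

In characteristic $0$ there are no pairs. Multiplying the operator by $-(-\widehat d)^{\widehat d}$ then gives \cite[Theorem 3.6]{G}.

\subsection{A detailed example}

Let $g=x_1^{12}+x_2^{12}+x_3^3+x_4^2$. The dual weights are $(1,1,4,6)$, and $\widehat d=12$, $\Delta=72$, $c=2^{-10}3^{-6}$. The $\beta$ are $1,5,7,11$ and the $\alpha$ are $6,12,12,12$. Over $\C$ the Picard-Fuchs operator is
\[
L=(\delta-1)(\delta-5)(\delta-7)(\delta-11)-c\,s^{12}\delta^3(\delta+6).
\]
Let $\Lambda$ be any ring in which $6$ is invertible. After the shift of $z$ to $z-1$, the ideal $\mathfrak q$ consists of the $Y$ for which $YR_1$, $YR_5$, $YR_7$ and $YR_{11}$ are polynomials. Up to units,
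\[
R_1=\frac1{z-1},\qquad R_5=\frac{R_1}{z-5},\qquad R_7=\frac{z-6}{z-7}R_5,\qquad R_{11}=\frac{R_7}{z-11}.
\]
The first three conditions say that $Y=(z-1)(z-5)(z-7)Y_1$ for a polynomial $Y_1$. The last one says that $5\,Y_1(11)=0$. So the Picard-Fuchs ideal of $\omega$ is generated by $L$ and by the operators $\lambda L'$ with $\lambda\in\Lambda$ and $5\lambda=0$, where
\[
L'=(\delta-1)(\delta-5)(\delta-7)-c\,s^{12}\delta^3.
\]
Over $\Z/25$ the operator $5L'$ annihilates $\omega$. In characteristic $5$ the Picard-Fuchs operator is $L'$, which has order $3$. There it factors further as
\[
L'=(\delta-2)\big((\delta-1)(\delta-5)-c\,s^{12}\delta^2\big),
\]
because $\alpha=12$ and $\beta=7$ are congruent. But $12>7$, and the operator of order $2$ does not annihilate $\omega$. So neither keeping all factors nor cancelling all common factors gives the right equation.

\subsection{Families from Arnold's strange duality}

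We apply Theorem \ref{field} to the six self-dual exceptional unimodal singularities, compactified as in \cite[Section 3.4]{G}. For these families $\Delta=\widehat d$. Table \ref{tab} lists every prime $p\nmid\widehat d$ at which the order $r_p$ of the Picard-Fuchs equation is smaller than its order $r_0$ over $\C$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccl}
\toprule
Name&Dual weights&$\widehat d$&$r_0$&$p\ (r_p)$\\
\midrule
$E_{12}$&$1,6,14,21$&42&12&5 (5); 11, 13 (7); 17 (8); 19, 23 (9); 29, 31 (11)\\
$Z_{12}$&$1,4,6,11$&22&10&3 (4); 5 (5); 7 (6); 13, 17, 19 (8); 23 (7); 29, 31, 41 (9)\\
$W_{12}$&$1,4,5,10$&20&8&3 (4); 7 (5); 11, 13 (7)\\
$Q_{12}$&$1,3,5,6$&15&8&2 (3); 7, 11 (6); 13, 17, 23 (7)\\
$S_{12}$&$1,3,4,5$&13&12&2 (3); 3, 7 (5); 5, 11 (7); 17 (9); 19, 23 (10);\\
&&&&29, 31, 37, 47 (11)\\
$U_{12}$&$1,3,4,4$&12&6&5, 7 (5)\\
\bottomrule
\end{tabular}
\caption{Primes of good reduction at which the order drops}\label{tab}
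\end{table}

For $S_{12}$ the pair $(\frac{13}5,12)$ cancels in characteristic $47=12\cdot5-13$. So the bound on $p$ in Corollary \ref{pairs} is attained.

\end{document}
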